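\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\noi}{\noindent}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
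\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Exponential Growth of Betti Numbers in Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setlength{\parskip}{.12in}

\section*{Introduction}

The conjecture of Buchsbaum, Eisenbud and Horrocks predicts that the Betti numbers of an ideal are bounded below by binomial coefficients. Our object in this paper is to establish the exponential growth that it calls for when the ideal is generated in bounded degree. For such ideals we prove the conjectured inequalities up to a reordering of the Betti numbers and a fixed power. For quadrics in characteristic zero we show that the first half of the Betti numbers, and in the Cohen--Macaulay case all of them, need no reordering.

We begin with some background. Let $S = k[x_1, \ldots, x_n]$ be a standard graded polynomial ring over a field $k$, which we may and do take to be algebraically closed. Let $M \ne 0$ be a finitely generated graded $S$-module of codimension $c$, with minimal free resolution
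\[
0 \longleftarrow M \longleftarrow F_0 \longleftarrow F_1 \longleftarrow \cdots \longleftarrow F_{\pd M} \longleftarrow 0, \qquad F_i \, = \, \bigoplus_j S(-j)^{\beta_{i,j}(M)} ,
\]
and put $\beta_i(M) = \rank F_i$. The conjecture (\cite[p.~453]{BE}, \cite[Problem 24]{Hartshorne}) is that
\[
\beta_i(M) \ \ge \ \binom{c}{i} \qquad \text{for } \ 0 \le i \le c .
\]
It is known when $c \le 4$, for multigraded modules \cite{Charalambous}, \cite{Santoni}, for licci ideals \cite{HU}, for modules killed by the square of the maximal ideal \cite{Chang}, and for modules whose regularity is small in comparison with the degrees of their relations \cite{Erman1}, \cite{BW}. The survey \cite{BG} gives a full account.

Outside of such cases, there is a wide gap between what is known about the sum of the Betti numbers and what is known about its terms. Walker \cite{Walker}, and in characteristic two VandeBogert and Walker \cite{VW}, proved that $\sum \beta_i(M) \ge 2^c$. However this is compatible with all but two of the $\beta_i(M)$ being tiny. The general lower bounds for a given $\beta_i(M)$ come from the syzygy theorem of Evans and Griffith \cite{EG}, and they are linear in $c$. We are not aware of a superlinear bound in the literature even for ideals generated by quadrics.

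We will work under the following hypothesis, in which $d$ is a positive integer:
\begin{equation}
\parbox{4.2in}{\begin{center}\textit{The annihilator of $M$ contains a regular sequence of $c$ forms of degrees at most $d$.}\end{center}} \tag{$*_d$}
\end{equation}
This holds for $M = S/I$ whenever $I$ is generated in degrees $\le d$. One should think of $d$ as being fixed while $c$ grows. Nothing is assumed about the number of variables, the number of generators or the regularity, and $M$ need not be Cohen--Macaulay.

Our basic result is an inequality that involves two Betti numbers at a time. It is valid at every place in the resolution.

\begin{theoremalpha} \label{Product.Thm}
Assume that $M$ satisfies $(*_d)$, and let $2 \le s \le c$. Then for every $0 \le a \le \pd M - s$ one has
\[
\beta_a(M) \cdot \beta_{a+s}(M) \ \ge \ \left( \Big( \frac{c+1}{s+1} \Big)^{1/d} - 1 \right)^{s}.
\]
When $a = 0$ the factor $\beta_0(M)$ can be omitted.
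\end{theoremalpha}

\noi For instance the right-hand side is at least $2^s$ as long as $s + 1 \le (c+1)/3^d$. So small Betti numbers, should they occur at all, are confined to a bounded number of short stretches. This leads to:

\begin{corollaryalpha} \label{Reordering.Cor}
Put $\delta = 1/(d \cdot 4^{d+2})$. If $M$ satisfies $(*_d)$, then there is a permutation $w$ of $\{0, \ldots, c\}$ such that
\[
\beta_{w(i)}(M) \ \ge \ \binom{c}{i}^{\delta} \qquad \text{for } \ 0 \le i \le c .
\]
\end{corollaryalpha}

\noi In particular, given any $\varepsilon > 0$, all but at most $2 \varepsilon c + 2$ of the numbers $\beta_0(M), \ldots, \beta_c(M)$ are at least $2^{\varepsilon \delta c}$.

In low degree a second argument disposes of the exceptional indices.

\begin{theoremalpha} \label{Quadrics.Thm}
Assume that $k$ has characteristic zero, and that $M$ satisfies $(*_d)$.
\begin{enumerate}
\item[(i)] For every $i$ one has $\beta_i(M) \ge d^{-c/2} \cdot \binom{c}{i}$.
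\item[(ii)] If $d = 2$, then
\[
\beta_i(M) \ \ge \ \binom{c}{i}^{1/10}
\]
for $0 \le i \le c/2$. If moreover $M$ is Cohen--Macaulay, then this holds for all $i$.
\end{enumerate}
\end{theoremalpha}

\noi Statement (ii) applies in particular to Koszul algebras. For ideals generated by cubics, (i) shows that every Betti number with $c/4 \le i \le 3c/4$ is exponentially large.

Finally, suppose that one bounds the number of rows of the Betti table. In this setting Erman \cite[Theorem 1.5]{Erman2} has deduced from Boij--S\"oderberg theory a lower bound that misses the conjectured one by a power of $c$. Away from the two ends of the resolution, we obtain the correct order of magnitude.

\begin{theoremalpha} \label{Rows.Thm}
Assume that $\operatorname{char} k \ne 2$, that $M$ is Cohen--Macaulay, and that its Betti table is concentrated in $r+1$ consecutive rows. Then for $r \le i \le c/2$, both $\beta_i(M)$ and $\beta_{c-i}(M)$ are at least
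\[
\binom{c}{i-r} \cdot \left( \frac{i+1}{2c - i + 4r + 1} \right)^{r}.
\]
\end{theoremalpha}

\noi If $r$ is fixed and $i/c$ stays away from $0$, this is bounded below for large $c$ by a positive constant times $\binom{c}{i}$. In the middle of the resolution it is asymptotic to $3^{-r} \binom{c}{i}$.

We should be clear about what is not proved here. None of these statements gives the sharp inequality $\beta_i(M) \ge \binom{c}{i}$, which remains open even for quadrics. Moreover Theorem \ref{Product.Thm} loses its force once $d$ is as large as $\log_2 c$.

As Erman points out in \cite{Erman1}, Boij--S\"oderberg theory sees a Betti table only up to a scalar, whereas the conjecture concerns its actual size. Our way of fixing the scale is to apply additive estimates to an object that depends quadratically on $M$, much as Walker does with the tensor square of the resolution. For Theorem \ref{Product.Thm} the object is $\Hom(F,F)$. We pair it with one of the supernatural bundles of Eisenbud and Schreyer \cite{ES}, in the spirit of \cite{ES} and \cite{EE}, and keep track of the class of the identity. The rigidity of Koszul homology allows us to detect this class within any prescribed stretch $F_a, \ldots, F_{a+s}$ of the resolution, and the homotopies supplied by $(*_d)$ then force it into the single block $\Hom(F_a, F_{a+s})$. For Theorems \ref{Quadrics.Thm} and \ref{Rows.Thm} we use instead the modules $\Hom_k(M,M)$ and $M \otimes_k M$.

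The proof of Theorem \ref{Product.Thm} occupies \S \ref{Products.Section}. In \S \ref{Individual.Section} we pass to individual Betti numbers, and establish Corollary \ref{Reordering.Cor} and Theorem \ref{Quadrics.Thm}. Theorem \ref{Rows.Thm} appears in \S \ref{Variants.Section}, along with an example and a few questions.

\section{Products of Betti Numbers} \label{Products.Section}

This section is given over to the proof of Theorem \ref{Product.Thm}. We obtain it from a more precise inequality that takes account of the grading.

Throughout, $M$ satisfies $(*_d)$, and we fix integers $2 \le s \le c$ and $a \ge 0$ with
\[ b \ =_{\text{def}} \ a + s \ \le \ \pd M. \]
Upon multiplying the given forms by powers of general linear forms, we get a regular sequence $f_1, \ldots, f_c$ in the annihilator of $M$ whose members have degree exactly $d$. Let $R$ be the quotient of $S$ by $n-c$ general linear forms, so that the $f_j$ have no common zero on $\PP^{c-1} = \operatorname{Proj} R$. Set
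\[ G \ = \ F \otimes_S R , \]
and let $K$ be the Koszul complex of $f_1, \ldots, f_c$ over $R$. Thus $K_j$ is a sum of copies of $R(-jd)$.

Since $f_j$ kills $M$, multiplication by $f_j$ is null-homotopic on $F$, and hence on $G$. Fix homotopies $\sigma_j$ on $G$, homogeneous of degree $d$, with $\partial \sigma_j + \sigma_j \partial = f_j$. Their existence shows that the complex of vector bundles on $\PP^{c-1}$ determined by $G$ is exact. The same is of course true of $K$. By the Leibniz rule, the assignment
\begin{equation} \label{Homotopy.Map}
1 \mapsto \mathrm{id}_G \ , \qquad e_{j_1} \wedge \ldots \wedge e_{j_p} \ \mapsto \ \sigma_{j_1} \circ \cdots \circ \sigma_{j_p} \qquad (j_1 < \ldots < j_p)
\end{equation}
defines a degree-preserving map of complexes $K \lra \Hom_R(G,G)$.

Write $G_{\le a}$ and $G_{<b}$ for the subcomplexes of $G$ formed by the terms in the indicated homological degrees, and $G_{\ge b} = G/G_{<b}$. In order to treat the two assertions of the Theorem together, we let $A \subseteq G$ denote either of the following subcomplexes:
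\begin{enumerate}
\item[(I)] $A = G_{\le a}$; or
\item[(II)] in case $a = 0$, a graded free summand of $G_0$ of rank one.
\end{enumerate}
Define integers $m_t \ge 0$ by
\[
\Hom_R(A_a, G_b) \ = \ \bigoplus_t R(-t)^{m_t}.
\]
Then $\sum m_t$ is equal to $\beta_a(M) \beta_b(M)$ in case (I), and to $\beta_s(M)$ in case (II).

\begin{proposition} \label{Graded.Product.Prop}
With these notations,
\[
\sum_{t = s}^{sd} \ m_t \cdot \binom{t-1}{s-1} \cdot \prod_{j = s+1}^{c} \Big( 1 - \frac{t}{jd} \Big) \ \ge \ 1 .
\]
\end{proposition}

\begin{example}
Take $M = k$, $d = 1$ and $a = 0$. The sum has a single term, namely $\binom{c}{s} \cdot \prod_{j = s+1}^c (1 - \frac{s}{j}) = 1$. So equality holds in this case. \qed
\end{example}

The proof uses the line bundles on products of projective spaces from which Eisenbud and Schreyer \cite[\S 6]{ES} build supernatural bundles. Identify $\PP^{c-1}$ with the projective space of binary forms of degree $c-1$. Multiplication of forms gives a morphism
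\[
\pi \, : \, Y \, = \, \PP^{s-1} \times \prod_{j = s+1}^{c} \PP^1 \ \lra \ \PP^{c-1}
\]
with $\pi^* \OO(1) = \OO_Y(1; 1, \ldots, 1)$. Note that $\pi$ maps each fibre $\PP^{s-1} \times \{ y \}$ isomorphically onto a linear subspace of $\PP^{c-1}$. Put
\[
L \ = \ \OO_Y \big( \, 0 \, ; \, (s+1)d - 1, \, (s+2)d - 1, \, \ldots , \, cd - 1 \, \big),
\]
and write $L(-t) = L \otimes \pi^* \OO(-t)$. The K\"unneth formula yields:

\begin{lemma} \label{Kunneth.Lemma}
\begin{enumerate}
\item[(i)] $h^0(Y, L) = \prod_{j = s+1}^c jd$.
\item[(ii)] If $s < j \le c$, then all the cohomology of $L(-jd)$ vanishes.
\item[(iii)] $H^{s-1}(Y, L(-t)) = 0$ for $t < s$, while for $s \le t \le sd$
\[
h^{s-1}\big(Y, L(-t)\big) \ = \ \binom{t-1}{s-1} \cdot \prod_{j = s+1}^c (jd - t). \ \qed
\]
\end{enumerate}
\end{lemma}

Given a bounded complex $X$ of finitely generated graded free $R$-modules, with associated complex of sheaves $\widetilde X$, we write
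\[
\HH_p(X) \ =_{\text{def}} \ \HH^{-p} \big( Y, \, \pi^* \widetilde X \otimes L \big)
\]
for the hypercohomology, indexed homologically. Thus $H^q(Y, \pi^* \widetilde X_p \otimes L)$ contributes to $\HH_{p-q}(X)$.

Consider now the complexes
\[
C' = \Hom_R(A, G_{<b}), \qquad C = \Hom_R(A, G), \qquad B = \Hom_R(A, G_{\ge b}).
\]
Observe that $B_p = 0$ for $p < s$, and that $B_s = \Hom_R(A_a, G_b)$. A composition of fewer than $s$ of the homotopies carries $A$ into $G_{<b}$. Therefore \eqref{Homotopy.Map}, followed by restriction to $A$, gives rise to a commutative diagram of complexes with exact rows:
\begin{equation} \label{Main.Diagram}
\vcenter{\xymatrix{
0 \ar[r] & K_{<s} \ar[r] \ar[d]^{\phi} & K \ar[r] \ar[d] & K_{\ge s} \ar[r] \ar[d]^{\psi} & 0 \\
0 \ar[r] & C' \ar[r] & C \ar[r] & B \ar[r] & 0 .
}}
\end{equation}
The plan is to bound from below the rank of the map that $\phi$ induces on hypercohomology, and to bound from above the rank of the one induced by $\psi$.

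\begin{lemma} \label{Lower.Lemma}
The map $\phi_* : \HH_0(K_{<s}) \lra \HH_0(C')$ has rank at least $h^0(Y,L)$.
\end{lemma}

\begin{proof}
The subcomplex $R = K_0 \subseteq K_{<s}$ determines a map $H^0(Y,L) \to \HH_0(K_{<s})$. We will show that its composition with $\phi_*$ is injective. This composition takes a section $\alpha$ to the class of $\alpha \cdot \iota$, where $\iota \in C'_0$ is the cycle given by the inclusion $A \subseteq G_{<b}$.

Suppose that $\alpha \ne 0$, and choose a fibre $\Lambda = \PP^{s-1} \times \{y\}$ on which $\alpha$ is not identically zero. Since $L|_\Lambda$ is trivial, $\alpha|_\Lambda$ is a non-zero constant. View $\Lambda$ as a linear subspace of $\PP^{c-1}$, let $\overline R$ be its homogeneous coordinate ring, and indicate $- \otimes_R \overline R$ by a bar. By restricting to $\Lambda$, we are reduced to proving that $\iota$ has non-zero class in the hypercohomology on $\Lambda$ of the complex of sheaves determined by $\overline{C'}$.

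We claim first that there is a homogeneous cycle $z \in \overline A_a$ whose class in $H_a(\overline G)$ is non-zero. In case (II) a generator of $\overline A$ will do, because $F$ is minimal. In case (I) the assertion is that $H_a(\overline G) = \Tor_a^S(M, \overline R) \ne 0$. Write $\overline R = S/(\ell_1, \ldots, \ell_{n-s})$ for independent linear forms $\ell_i$, so that $\Tor^S_\bullet(M, \overline R)$ is the Koszul homology of $M$ with respect to the $\ell_i$. The module $M \otimes \overline R$ has finite length, being killed by the $f_j$. Hence the depth of the ideal $(\ell_1, \ldots, \ell_{n-s})$ on $M$ is $\depth M$. By the depth sensitivity and the rigidity of the Koszul complex \cite[Theorems 17.4 and 17.6]{Eisenbud}, its homology is non-zero in every degree from $0$ to
\[ n - s - \depth M \ = \ \pd M - s . \]
As $a \le \pd M - s$, the claim follows.

Say $z$ has degree $e$. Since $z$ is a cycle, evaluation at $z$ is a map of complexes from $\overline{C'}$ to $\overline G_{<b}(e)$ that raises homological degree by $a$, and it takes $\iota$ to $z$. So it is enough to see that $z$ has non-zero class in the hypercohomology of $\overline G_{<b}(e)$ on $\Lambda$. This is computed by a spectral sequence with
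\[
E^1_{p,q} \ = \ \begin{cases} H^q\big(\Lambda, \, \widetilde G_p(e)|_\Lambda \big) & \text{if } p < b \\ 0 & \text{if } p \ge b, \end{cases}
\qquad\quad d^u : E^u_{p,q} \lra E^u_{p-u, \, q-u+1} .
\]
Now $\Lambda$ is a projective space of dimension $s - 1 \ge 1$. Hence only the rows $q = 0$ and $q = s-1$ can be non-zero, and the first of these is the part of degree $e$ of $\overline G_{<b}$. Since $a + 1 < b$, we get $E^2_{a,0} = H_a(\overline G)_e$, and here $z$ is non-zero. The only later differential that could reach this spot starts from $E_{a+s, \, s-1}$, which vanishes because $a + s = b$. Thus $z$ survives.
\end{proof}

\begin{lemma} \label{Upper.Lemma}
The map $\psi_* : \HH_1(K_{\ge s}) \lra \HH_1(B)$ has rank at most
\[ \sum_{t = s}^{sd} m_t \cdot h^{s-1}\big(Y, L(-t)\big). \]
\end{lemma}

\begin{proof}
Regard $K_s$ as a subcomplex of $K_{\ge s}$, concentrated in homological degree $s$. The terms of the quotient are sums of copies of $R(-jd)$ with $s < j \le c$. So by Lemma \ref{Kunneth.Lemma} (ii), the inclusion of this subcomplex is an isomorphism on hypercohomology.

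Since $K_s$ is generated in degree $sd$, $\psi$ maps it into the summand
\[
B^\flat \ = \ \bigoplus_{t \le sd} R(-t)^{m_t} \ \subseteq \ B_s .
\]
Placed in homological degree $s$, this is a subcomplex of $B$, because $B_{s-1} = 0$. Consequently $\psi_*$ factors through
\[
H^{s-1}\big(Y, \, \pi^* \widetilde{B^\flat} \otimes L \big) \ = \ \bigoplus_{t \le sd} H^{s-1}\big(Y, L(-t)\big)^{m_t}.
\]
By Lemma \ref{Kunneth.Lemma} (iii), the terms with $t < s$ vanish.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Graded.Product.Prop}]
The complexes $\widetilde K$ and $\widetilde C$ are exact, the latter because it is filtered by shifts and twists of $\widetilde G$. Being bounded complexes of vector bundles, they remain exact after pulling back to $Y$ and tensoring by $L$. Therefore the connecting homomorphisms of \eqref{Main.Diagram} are isomorphisms
\[
\HH_1(K_{\ge s}) \, \cong \, \HH_0(K_{<s}) \ , \qquad \HH_1(B) \, \cong \, \HH_0(C') ,
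\]
and they identify $\psi_*$ with $\phi_*$. Lemmas \ref{Lower.Lemma} and \ref{Upper.Lemma} then give
\[
h^0(Y, L) \ \le \ \sum_{t = s}^{sd} m_t \cdot h^{s-1}\big(Y, L(-t)\big).
\]
It remains only to insert the values from Lemma \ref{Kunneth.Lemma} and divide by $h^0(Y,L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Product.Thm}]
There is nothing to prove if $s = c$. So assume that $s < c$, and set
\[ x \ = \ \Big( \frac{s+1}{c+1} \Big)^{1/d} \ < \ 1. \]
Since $\sum_{j = s+1}^c \frac{1}{j} \ge \log \frac{c+1}{s+1}$, we have for $s \le t \le sd$:
\[
\prod_{j = s+1}^c \Big( 1 - \frac{t}{jd} \Big) \ \le \ \exp \Big( - \frac{t}{d} \sum_{j = s+1}^c \frac{1}{j} \Big) \ \le \ x^t .
\]
Furthermore
\[
\binom{t-1}{s-1} x^t \ \le \ \sum_{u \ge s} \binom{u-1}{s-1} x^u \ = \ \Big( \frac{x}{1-x} \Big)^s .
\]
Proposition \ref{Graded.Product.Prop} therefore implies that $\sum m_t \ge (x^{-1} - 1)^s$. The two assertions of the Theorem are cases (I) and (II) of this inequality.
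\end{proof}

\section{Individual Betti Numbers} \label{Individual.Section}

Here we draw conclusions about the Betti numbers one at a time. Corollary \ref{Reordering.Cor} follows from Theorem \ref{Product.Thm} by counting. Theorem \ref{Quadrics.Thm} requires in addition an inequality for modules of finite length.

We start by recalling a standard reduction. Let $\pp$ be a minimal prime of $M$ of height $c$, and let $Q$ be the completion of $S_\pp$. By Cohen's theorem $Q \cong \kappa[[t_1, \ldots, t_c]]$, where $\kappa$ is the residue field of $\pp$. The $Q$-module
\[ M' \ = \ M \otimes_S Q \]
is non-zero and of finite length, and $\beta_i(M) \ge \beta_i^Q(M')$.

The syzygy theorem \cite{EG} states that a non-free $i^{\text{th}}$ syzygy over $Q$ has rank at least $i$. It gives $\beta^Q_i(M') \ge i + 1$ for $0 < i < c$. Applying this also to $\Ext^c_Q(M', Q)$, which has the same Betti numbers in the opposite order, one finds that
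\begin{equation} \label{Linear.Bound}
\beta_i(M) \ \ge \ \frac{c}{2} + 1 \qquad \text{for } \ 0 < i < c .
\end{equation}

\begin{proof}[Proof of Corollary \ref{Reordering.Cor}]
Let $b_0 \le b_1 \le \ldots \le b_c$ be the numbers $\beta_0(M), \ldots, \beta_c(M)$ arranged in increasing order. Arranging the binomial coefficients in the same way, we have to show that
\[
b_j \ \ge \ \binom{c}{\lfloor j/2 \rfloor}^{\delta}.
\]
This is clear for $j \le 1$, so assume $j \ge 2$. Put $D = 4^d$, so that $\delta = 1/(16dD)$, and write $y_s = \frac{c+1}{s+1}$. Since $i! \ge \big( \frac{i+1}{e} \big)^i$, one has
\begin{equation} \label{Binomial.Bound}
\binom{c}{i} \ \le \ (e \cdot y_i)^i .
\end{equation}

If $j < 4D$, then $b_j \ge \frac{c}{2} + 1 \ge \sqrt c$ by \eqref{Linear.Bound}. Hence $\binom{c}{\lfloor j/2 \rfloor} \le c^{2D} \le b_j^{4D}$, which suffices.

Suppose then that $j \ge 4D$, and set
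\[
m \ = \ \Big\lfloor \frac{j}{2D} \Big\rfloor \ , \qquad W \ = \ \Big\lfloor \frac{c+1}{D} \Big\rfloor .
\]
Then $W \ge 4$ and $2 \le m \le W-1$, and moreover $m \ge j/(4D)$. For $s \le W - 1$ we have $y_s \ge D$. So $u = y_s^{1/(2d)}$ is at least $2$, and consequently $u^2 - 1 \ge u$. In the same range the function $s \mapsto s \log y_s$ is increasing, its derivative being $\log y_s - \frac{s}{s+1}$. Thus Theorem \ref{Product.Thm} yields
\[
\beta_a(M) \cdot \beta_{a+s}(M) \ \ge \ y_s^{\, s/(2d)} \ \ge \ y_m^{\, m/(2d)}
\]
whenever $m \le s \le W-1$ and $0 \le a \le c - s$.

Call an index $i \in [0,c]$ \textit{small} if $\beta_i(M) < y_m^{\, m/(4d)}$. By what we just saw, two small indices that lie among $W$ consecutive integers differ by less than $m$. So such an interval contains at most $m$ small indices. Since $c + 1 < (W+1)D \le 2DW$, it takes at most $2D$ of these intervals to cover $[0,c]$. There are therefore at most $2Dm \le j$ small indices, and hence
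\[
b_j \ \ge \ y_m^{\, m/(4d)} \ \ge \ y_m^{\, j \delta}.
\]
On the other hand $i = \lfloor j/2 \rfloor$ is at least $m$, so $y_i \le y_m$. As $y_m \ge D > e$, it follows from \eqref{Binomial.Bound} that $\binom{c}{i} \le y_m^{2i} \le y_m^{\, j}$. This completes the proof.
\end{proof}

We turn now to Theorem \ref{Quadrics.Thm}. The point is to play against each other two lower bounds for $\beta_i^Q(M')$, one of which is good when $M'$ is short and the other when it is long.

\begin{lemma} \label{Length.Lemma}
Assume that $k$ has characteristic zero and that $M$ satisfies $(*_d)$, and denote by $\lambda$ the length of $M'$. Then
\[
\beta^Q_i(M') \ \ge \ \frac{1}{\lambda} \cdot \binom{c}{i} \qquad \text{and} \qquad \beta^Q_i(M') \ \ge \ \frac{\lambda}{d^c} \cdot \binom{c}{i}.
\]
\end{lemma}

\begin{proof}
The commuting nilpotent operators $\varphi \mapsto t_j \circ \varphi - \varphi \circ t_j$ make $E = \Hom_\kappa(M', M')$ into a $Q$-module. They kill the identity, and their images consist of endomorphisms of trace zero. Since the trace of the identity is $\lambda \ne 0$, the residue field $\kappa$ is a direct summand of $E$. Thus $\beta_i^Q(E) \ge \binom{c}{i}$. On the other hand, a composition series of the source $M'$ induces a filtration of $E$ having $\lambda$ quotients, each isomorphic to $M'$. Therefore $\beta^Q_i(E) \le \lambda \cdot \beta^Q_i(M')$, and the first inequality follows.

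The second is well known. The regular sequence $f_1, \ldots, f_c$ of $(*_d)$ is a system of parameters in $Q$, and the length of $Q/(f)$ is at most $\deg S/(f) \le d^c$. Computing with the Koszul complex, one sees that $\Tor_i^Q(M', Q/(f))$ is a sum of $\binom{c}{i}$ copies of $M'$. Computing with the minimal resolution of $M'$, one sees that its length is at most $\beta_i^Q(M') \cdot d^c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Quadrics.Thm}]
Statement (i) results from multiplying the two inequalities of Lemma \ref{Length.Lemma}.

For (ii), take $d = 2$ and $1 \le i \le c/2$, and write $N = \binom{c}{i}$. If $N \ge 2^{5c/9}$, then $2^{c/2} \le N^{9/10}$ and we are done by (i). So assume that $N < 2^{5c/9}$. By convexity, $2^{c/18} \le \frac{c}{2} + 1$ for $0 \le c \le 100$. Thus \eqref{Linear.Bound} settles the case $c \le 100$, and it also settles the case $i = 1$.

There remains the case $c > 100$ and $i \ge 2$. We assert that then $y = \frac{c+1}{i+1}$ is at least $6$. In fact, otherwise $6i \ge c - 4$, so that $0.16 < i/c \le \frac{1}{2}$. The binary entropy function satisfies $H(0.16) > 0.63$, and the standard estimate for binomial coefficients would give
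\[
N \ \ge \ \frac{2^{c H(i/c)}}{c+1} \ \ge \ \frac{2^{0.63 c}}{c+1} \ \ge \ 2^{5c/9},
\]
contrary to assumption. Now for $y \ge 6$ one has $\sqrt y - 1 \ge 1.44$ and $(\sqrt y - 1)^2 \ge y/3$, whence $(\sqrt y - 1)^{10} \ge e \cdot y$. By the last assertion of Theorem \ref{Product.Thm}, together with \eqref{Binomial.Bound},
\[
\beta_i(M) \ \ge \ (\sqrt y - 1)^i \ \ge \ (e \cdot y)^{i/10} \ \ge \ N^{1/10}.
\]

Finally, suppose that $M$ is Cohen--Macaulay. Then $\Ext^c_S(M,S)$ again satisfies $(*_2)$, and its Betti numbers are those of $M$ in the opposite order. This takes care of the range $i \ge c/2$.
\end{proof}

\section{Variants and Open Problems} \label{Variants.Section}

We now take up modules of bounded regularity, where a different argument gives a much better estimate. We end with some questions that our methods leave unanswered.

\subsection{Tables with few rows}
Assume that $\operatorname{char} k \ne 2$, and let $M$ be as in Theorem \ref{Rows.Thm}. After dividing by general linear forms and twisting, we can suppose that $S$ has $c$ variables and that
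\[
M \ = \ M_0 \oplus \ldots \oplus M_r
\]
has finite length. Write $h_q = \dim M_q$ and $\lambda = \sum h_q$. For any graded $S$-module $N$ of finite length, put
\[
\chi_T(N) \ =_{\text{def}} \ \sum_j (-1)^j \beta_{j,T}(N) \ = \ \sum_p (-1)^{T-p} \binom{c}{T-p} \cdot \dim N_p .
\]

Let $N = M \otimes_k M$, with its total grading, and let a linear form $x$ act by
\[
x \cdot (u \otimes v) \ = \ xu \otimes v \, - \, u \otimes xv .
\]
This is a graded $S$-module concentrated in degrees $[0, 2r]$. The submodules $M \otimes M_{\ge q}$ filter it with quotients $M(-q)^{h_q}$, and so
\begin{equation} \label{Filtration.Bound}
\beta_{j,T}(N) \ \le \ \sum_q h_q \cdot \beta_{j, T-q}(M) \ , \qquad \beta_j(N) \ \le \ \lambda \cdot \beta_j(M).
\end{equation}
The involution $u \otimes v \mapsto (-1)^{\deg u + \deg v} \, v \otimes u$ is $S$-linear. It therefore splits $N$ into a sum $N^+ \oplus N^-$ of two graded submodules. Its trace is $h_q$ on $N_{2q}$, and zero in odd degrees. Consequently
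\begin{equation} \label{Trace.Formula}
\big| \, \chi_T(N^+) - \chi_T(N^-) \, \big| \ = \ \sum_q h_q \cdot \binom{c}{T - 2q}.
\end{equation}

Formulas \eqref{Filtration.Bound} and \eqref{Trace.Formula} amount to Walker's argument \cite{Walker}, carried out one degree at a time. What one gains from the present formulation is that $N^+$ and $N^-$ are modules. This lets us use Boij--S\"oderberg theory to isolate a single column of their Betti tables.

\begin{lemma} \label{Column.Lemma}
Let $P$ be a graded $S$-module of finite length, concentrated in degrees $[0,2r]$. Fix $0 \le i \le c/2$, and set $\theta = \frac{c - i + 2r}{i+1}$. Then
\[
| \chi_{i+r}(P) | \ \le \ (1 + 2\theta)^r \cdot \beta_i(P).
\]
\end{lemma}

\begin{proof}
By the theorem of Eisenbud and Schreyer \cite[Theorem 0.2]{ES}, the Betti table of $P$ is a non-negative combination of pure diagrams. The pure diagram with degree sequence $d_0 < \ldots < d_c$ has as its only non-zero entries
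\[ \beta_{p, d_p} \ = \ \prod_{l \ne p} \frac{1}{|d_l - d_p|} , \]
and those that occur here satisfy $0 \le d_p - p \le 2r$. It suffices to prove the inequality for one such diagram.

As in \cite[Lemma 1.2]{EEL}, we express the entries in terms of the degrees that are skipped. Let $I$ be the complement of $\{d_0, \ldots, d_c\}$ in $\{0, \ldots, c+2r\}$, so that $I$ has $2r$ elements, and put
\[
\omega(T) \ = \ \frac{1}{(c+2r)!} \cdot \binom{c+2r}{T} \cdot \prod_{x \in I} |T - x| .
\]
Then $\beta_{p,d_p} = \omega(d_p)$, and $\omega$ vanishes on $I$. Thus $|\chi_T| = \omega(T)$ for every $T$. Taking $T = i + r$ and $e = d_i$, our task is to bound $\omega(T)/\omega(e)$.

Let $u = |T - e| \le r$; we may assume that $u > 0$. Both $T$ and $e$ lie in $[i, i+2r]$. A step of one unit within this interval multiplies the binomial coefficient by at most
\[ \max \Big\{ \frac{c - i + 2r}{i+1} \, , \, \frac{i + 2r}{c - i + 1} \Big\} \ = \ \theta . \]
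Hence $\binom{c+2r}{T} \le \theta^u \binom{c+2r}{e}$.

Next, exactly $e - i$ elements of $I$ are less than $e$. It follows that exactly $r - u$ elements of $I$ are separated from $T$ by $e$. Their contribution to $\prod_{x \in I} \frac{|T-x|}{|e-x|}$ is at most
\[
\prod_{j = 1}^{r-u} \frac{j+u}{j} \ = \ \binom{r}{u}.
\]
The other elements lie on the same side of $e$ as $T$. One at distance $j$ from $e$ contributes $|u - j|/j$, which exceeds $1$ only if $j < u/2$. So together they contribute at most
\[
\prod_{1 \le j < u/2} \frac{u-j}{j} \ = \ \binom{u-1}{\lceil u/2 \rceil - 1} \ \le \ 2^u .
\]
All told, $\omega(T)/\omega(e) \le \binom{r}{u} (2\theta)^u \le (1 + 2\theta)^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Rows.Thm}]
Since $\Ext^c_S(M,S)$ satisfies the same hypotheses as $M$, it is enough to bound $\beta_i(M)$. For $0 \le q \le r$ the integer $i + r - 2q$ lies between $i - r$ and $c - (i-r)$. Applying in turn \eqref{Trace.Formula} with $T = i+r$, Lemma \ref{Column.Lemma}, and \eqref{Filtration.Bound}, we find
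\begin{align*}
\lambda \cdot \binom{c}{i-r} \ &\le \ |\chi_{i+r}(N^+)| + |\chi_{i+r}(N^-)| \\
&\le \ (1 + 2\theta)^r \cdot \beta_i(N) \\
&\le \ (1 + 2\theta)^r \cdot \lambda \cdot \beta_i(M).
\end{align*}
As $1 + 2\theta = \frac{2c - i + 4r + 1}{i+1}$, this is the required inequality.
\end{proof}

\begin{remark}
Theorem \ref{Rows.Thm} is not a formal consequence of Boij--S\"oderberg theory, integrality and the bound $\sum \beta_i \ge 2^c$. For $c = 2m-1$, the degree sequence $(0, \ldots, m-1, m+1, \ldots, c+1)$ carries a pure table with two rows and entries
\[ \beta_j \ = \ \beta_{c-j} \ = \ \lceil \sqrt m \, \rceil \cdot \left( \binom{c}{j} - \binom{c}{j-1} \right) \qquad (j < m). \]
These are integers whose sum is at least $2^c$. Yet $\beta_{m-1}/\binom{c}{m-1} = 2 \lceil \sqrt m \, \rceil/(m+1)$ tends to zero.
\end{remark}

\begin{example}
It is asked in \cite{BG} and \cite[\S 1]{BHW} whether there is a Cohen--Macaulay module of codimension $8$ with Betti table
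\[
\bordermatrix{
&0&1&2&3&4&5&6&7&8\cr
0&4&25&60&60&-&-&-&-&-\cr
1&-&-&-&-&42&-&-&-&-\cr
2&-&-&-&-&-&60&60&25&4
}.
\]
Since $42 < \binom{8}{4}$, this would be a counterexample to the conjecture. Here $(h_0, h_1, h_2) = (4,7,4)$. For $T = 6$, \eqref{Trace.Formula} gives $\sum_j \beta_{j,6}(N) \ge 4 \cdot 28 + 7 \cdot 70 + 4 \cdot 28 = 714$, whereas \eqref{Filtration.Bound} gives $\sum_j \beta_{j,6}(N) \le 7 \cdot 42 = 294$. So there is no such module when $\operatorname{char} k \ne 2$. \qed
\end{example}

\subsection{Open problems}
Theorem \ref{Product.Thm} leaves room for a sequence of Betti numbers that drops steeply to a small value and then rises steeply again. We are able to exclude this only in the ranges covered by Theorems \ref{Quadrics.Thm} and \ref{Rows.Thm} and by the last assertion of Theorem \ref{Product.Thm}.

\begin{problem}
Show that for every $d$ the permutation in Corollary \ref{Reordering.Cor} can be taken to be the identity, possibly at the cost of decreasing $\delta$.
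\end{problem}

Substituting powers of the variables for the variables does not change the Betti numbers of a module, although it multiplies $d$. So one expects that the dependence of our bounds on $d$ is an artifact of the proof.

\begin{problem}
Is there a constant $\alpha > 1$ such that $\beta_{\lfloor c/2 \rfloor}(M) \ge \alpha^c$ for every graded module $M$ of codimension $c \ge 2$?
\end{problem}

Lastly, the constant in Theorem \ref{Rows.Thm} deteriorates as $i/c$ approaches $0$.

\begin{problem}
For fixed $r$, is $\beta_i(M)/\binom{c}{i}$ bounded away from zero uniformly in $0 \le i \le c$, in $c$, and in the Cohen--Macaulay modules $M$ whose Betti tables have $r+1$ rows?
\end{problem}

\end{document}
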